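\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Certifying singular value gaps with Hermitian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By comparing indefinite Hermitian forms, we give a short proof of Riestenberg's theorem that straight and spaced sequences in the symmetric space of $\SL(d,\R)$ or $\SL(d,\C)$ have linearly growing first singular value gap.
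The proof uses only the spectral theorem and the min-max principle.
It replaces five auxiliary parameters with a single inequality between spacing and straightness, and this inequality is optimal.
\end{abstract}

\keywords{Anosov subgroups, symmetric spaces, singular values, Hermitian forms}

\maketitle

\section{Introduction}

A finitely generated linear group is \emph{projective Anosov} when the logarithmic gap between the first two singular values of its elements grows linearly with word length \cite{KLP17,BPS19}.
This condition involves infinitely many matrices, but it can be certified by inspecting finitely many.
Kapovich-Leeb-Porti \cite{KLP25} deduced this from a local-to-global principle for \emph{straight and spaced} sequences in the symmetric space.
Riestenberg made the principle effective \cite{Rie25} and then practical \cite{Rie24}.
The main theorem of \cite{Rie24} gives explicit conditions under which an $\epsilon$-straight and $S$-spaced sequence is \emph{$d_\alpha$-undistorted}, where $d_\alpha$ denotes the logarithmic gap (Definition \ref{def:sequences}).

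\medskip

In this note we give an elementary proof of that theorem.
We associate a number $\delta$ to the angle $\epsilon$ by $\tanh^2\delta=\frac{d-1}{d}(1-\cos\epsilon)$.
Theorem \ref{thm:main} shows that an $\epsilon$-straight and $S$-spaced sequence $(x_n)$ with $S\ge 2\delta$ satisfies
\[ d_\alpha(x_n,x_m)\ \ge\ (m-n)(S-2\delta)+2\delta \qquad (m>n). \]
Riestenberg's theorem, with its original constants, follows in a few lines (Corollary \ref{cor:riestenberg}).
In every dimension, undistortion can fail at $S=2\delta$ (Section \ref{sec:examples}).

The idea is to attach a Hermitian form of signature $(1,d-1)$ to each end of each segment.
Straightness gives an inequality between the two forms that meet at a vertex.
Spacing gives an inequality between the two forms of one segment, with a multiplier that may be chosen freely in an interval.
We chain these inequalities together.
The largest multipliers bound the first singular value from below, and the smallest bound the second from above.

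\medskip

The proof in \cite{Rie24} constructs a transverse pair of points at infinity, shows that the sequence stays near their parallel set, and projects it into nested Weyl cones.
It rests on five lemmas, concerning Busemann functions, distances to parallel sets, transversality, horocyclic curves, and the Lipschitz constant of $\zeta$-directions.
None of this is needed here.
The relation between $\delta$ and $\epsilon$ is, however, the one that appears in Riestenberg's angle-to-distance formula.

Our method also has precedents in dynamics.
Monotone indefinite forms were used by Lewowicz \cite{Lew80} and by Wojtkowski \cite{Woj01}, who builds on work of Potapov.
In particular, the interval of multipliers and its behavior under products come from that theory.
The related technique of nested cones is used to detect singular value gaps in \cite{BG09,BPS19,BDL26}.
What we add is a choice of forms that matches the straight-and-spaced condition with no loss in the threshold.

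In terms of matrices, Theorem \ref{thm:main} is a relative of the \emph{avalanche principle} of Goldstein-Schlag \cite{GS01}.
This was extended to higher dimensions in \cite{Sch13,DK15} and given explicit constants in \cite{HLS18}; see also the alignment estimates of P\'eneau \cite{Pen24}.
The avalanche principle gives finer, two-sided estimates when the gaps are large enough.
Our one-sided estimate requires no control of the singular directions of partial products, and no exterior powers.
For $d=2$, the threshold $S>2\delta$ is familiar from hyperbolic geometry, and it underlies Oreg\'on-Reyes's avalanche principle for $\mathrm{CAT}(-1)$ spaces \cite{OR19}.

\section{Reminders on the symmetric space}

This section recalls the definitions of \cite{Rie24} and writes them in terms of matrices.

\subsection{The model and the order}

Fix $d\ge2$ and $\K\in\{\R,\C\}$.
The symmetric space $\X$ consists of the positive definite Hermitian $d\times d$ matrices over $\K$ of determinant $1$.
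It carries the metric
\[ \langle U,V\rangle_x=\tfrac12\Tr(x^{-1}Ux^{-1}V), \]
and $\SL(d,\K)$ acts on it transitively and isometrically by $g.x=gxg^\dagger$.

We regard a Hermitian matrix $A$ as the form $A[w]=w^\dagger Aw$ on $\K^d$, and write $A\preceq B$ if $A[w]\le B[w]$ for every $w$.
This order is preserved by $A\mapsto gAg^\dagger$.

\subsection{The gap}\label{sec:gap}

Given $x,y\in\X$, the spectral theorem provides $g\in\SL(d,\K)$ with
\begin{equation}\label{eq:diag}
x=gg^\dagger,\qquad y=g\Lambda g^\dagger,\qquad \Lambda=\Diag(\lambda_1,\dots,\lambda_d),\quad \lambda_1\ge\dots\ge\lambda_d>0 .
\end{equation}
The numbers $\lambda_i=\lambda_i(x,y)$ are the eigenvalues of $x^{-1}y$.
By the min-max principle,
\begin{equation}\label{eq:minmax}
\lambda_1(x,y)=\max_{w\ne0}\frac{y[w]}{x[w]},\qquad
\lambda_2(x,y)=\min_{H}\ \max_{0\ne w\in H}\frac{y[w]}{x[w]},
\end{equation}
where $H$ ranges over the hyperplanes of $\K^d$.
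The \emph{root pseudometric} is
\[ d_\alpha(x,y)=\tfrac12\log(\lambda_1/\lambda_2). \]
Thus $d_\alpha(I,a.I)=\log(\sigma_1/\sigma_2)$, where $\sigma_1\ge\sigma_2$ are the two largest singular values of $a$.
The segment $xy$ is \emph{$\zeta$-regular} if $\lambda_1>\lambda_2$.

\subsection{Directions and \texorpdfstring{$\zeta$}{zeta}-angles}

Let $\mathfrak a^+$ be the cone of real traceless diagonal matrices with non-increasing entries.
A \emph{Weyl chamber} with tip $gg^\dagger$ is a set $\{ge^Ag^\dagger:A\in\mathfrak a^+\}$.
Its edges of \emph{type $\zeta$} and \emph{type $\iota\zeta$} are the rays along which $A$ is a multiple of $\Diag(d-1,-1,\dots,-1)$ and of $\Diag(1,\dots,1,1-d)$, respectively.
Suppose that $xy$ and $yz$ are $\zeta$-regular.
The \emph{$\zeta$-angle} $\measuredangle_y^{\iota\zeta,\zeta}(x,z)$ is the Riemannian angle at $y$ between two edges of chambers with tip $y$: the $\iota\zeta$-edge of a chamber containing $x$, and the $\zeta$-edge of a chamber containing $z$.

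To compute these edges, put $E=\Diag(1,0,\dots,0)$.
For a $\zeta$-regular segment $xy$ written as in \eqref{eq:diag}, set
\[ P^+_{xy}=gEg^\dagger,\qquad P^-_{xy}=\lambda_1\,gEg^\dagger . \]
These do not depend on $g$, which is unique up to a unitary right factor commuting with $\Lambda$, and hence with $E$.
They are therefore equivariant under $\SL(d,\K)$.
The chamber $\{ge^Ag^\dagger\}$ has tip $x$ and contains $y$.
The chamber $\{g\Lambda e^{-A}g^\dagger\}$ has tip $y$ and contains $x$.
The ray $A=t(E-I/d)$, $t\ge0$, gives the $\zeta$-edge of the first and the $\iota\zeta$-edge of the second.
Differentiating at $t=0$, we find that these edges have directions
\begin{equation}\label{eq:directions}
P^+_{xy}-x/d\ \in T_x\X\qquad\text{and}\qquad y/d-P^-_{xy}\ \in T_y\X .
\end{equation}

\section{Angles and Hermitian forms}

Fix an angle $\epsilon\in[0,\pi]$ with $\cos\epsilon>-\frac1{d-1}$, and define $\delta\ge0$ by
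\begin{equation}\label{eq:delta}
\tanh^2\delta=\frac{d-1}{d}(1-\cos\epsilon),\qquad\text{equivalently}\qquad d\sech^2\delta=1+(d-1)\cos\epsilon .
\end{equation}
To a $\zeta$-regular segment $xy$, written as in \eqref{eq:diag}, we attach a form $Q^+_{xy}$ at its start and a form $Q^-_{xy}$ at its end:
\begin{equation}\label{eq:forms}
\begin{aligned}
Q^+_{xy}&=g\Diag(e^{\delta},-e^{-\delta},\dots,-e^{-\delta})\,g^\dagger&&=2\cosh\delta\,P^+_{xy}-e^{-\delta}x,\\
Q^-_{xy}&=g\Diag(e^{-\delta}\lambda_1,-e^{\delta}\lambda_2,\dots,-e^{\delta}\lambda_d)\,g^\dagger&&=2\cosh\delta\,P^-_{xy}-e^{\delta}y .
\end{aligned}
\end{equation}

\begin{lemma}[Passing a vertex]\label{lem:vertex}
If $xy$ and $yz$ are $\zeta$-regular and $\measuredangle_y^{\iota\zeta,\zeta}(x,z)\ge\pi-\epsilon$, then $Q^-_{xy}\preceq Q^+_{yz}$.
\end{lemma}

\begin{proof}
By equivariance we may take $y=I$.
Then $P=P^-_{xy}$ and $P'=P^+_{yz}$ are orthogonal projections of rank one.
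Their difference has trace zero and rank at most two, so its eigenvalues are $r,-r,0,\dots,0$ for some $r\ge0$.
By \eqref{eq:directions}, the $\zeta$-angle is the angle between $U=I/d-P$ and $V=P'-I/d$.
Both vectors have squared length $\frac{d-1}{2d}$, and $U+V=P'-P$.
Hence
\begin{equation}\label{eq:r}
r^2=\tfrac12\Tr\big((P'-P)^2\big)=|U+V|^2=\frac{d-1}{d}\Big(1+\cos\measuredangle_y^{\iota\zeta,\zeta}(x,z)\Big)\le\tanh^2\delta .
\end{equation}
It follows that
\[ Q^+_{yz}-Q^-_{xy}=2\cosh\delta\,\big(P'-P+\tanh\delta\cdot I\big)\succeq0 . \qedhere \]
\end{proof}

\section{Straight and spaced sequences}

We now define the three properties of sequences that appear in \cite{Rie24}, and prove the local-to-global statement.

\begin{definition}\label{def:sequences}
A finite or infinite sequence $(x_n)$ in $\X$ is
\begin{enumerate}
\item \emph{$d_\alpha$-undistorted with constants $(c_1,c_2)$}, where $c_1>0$ and $c_2\ge0$, if $d_\alpha(x_n,x_m)\ge c_1(m-n)-c_2$ whenever $m\ge n$;
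\item \emph{$S$-spaced} if every step has $d_\alpha(x_n,x_{n+1})\ge S$;
\item \emph{$\epsilon$-straight} if every step is $\zeta$-regular and $\measuredangle^{\iota\zeta,\zeta}_{x_n}(x_{n-1},x_{n+1})\ge\pi-\epsilon$ at every interior vertex.
\end{enumerate}
\end{definition}

\begin{theorem}[The gap is superadditive up to $2\delta$]\label{thm:main}
Let $\epsilon$ and $\delta$ be as in \eqref{eq:delta}, and let $(x_n)$ be $\epsilon$-straight and $2\delta$-spaced.
Then for all $m>n$,
\[ d_\alpha(x_n,x_m)-2\delta\ \ge\ \sum_{k=n}^{m-1}\big(d_\alpha(x_k,x_{k+1})-2\delta\big). \]
In particular, if $(x_n)$ is also $S$-spaced with $S>2\delta$, then it is $d_\alpha$-undistorted with constants $(S-2\delta,0)$.
\end{theorem}

\begin{proof}
For $x,y\in\X$ consider the interval
\[ J(x,y)=\big[\,e^{2\delta}\lambda_2(x,y),\ e^{-2\delta}\lambda_1(x,y)\,\big]. \]
It is nonempty exactly when $d_\alpha(x,y)\ge2\delta$, and the ratio of its endpoints is then $e^{2(d_\alpha(x,y)-2\delta)}$.
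Choose any $\mu_k\in J(x_k,x_{k+1})$ for $n\le k<m$, and let $\mu=\mu_n\cdots\mu_{m-1}$.
It suffices to show that $\mu\in J(x_n,x_m)$.
Indeed, taking all the $\mu_k$ to be right endpoints, then all to be left endpoints, and dividing gives the theorem.

\medskip

Step 1: Chaining.
Write $Q_k^\pm=Q^\pm_{x_kx_{k+1}}$.
Comparing diagonal entries in \eqref{eq:forms} shows that $\mu_kQ_k^+\preceq Q_k^-$.
Lemma \ref{lem:vertex} shows that $Q_k^-\preceq Q_{k+1}^+$.
Together these give
\[ \mu\,Q_n^+\preceq Q_{m-1}^- . \]

Step 2: Reading off the eigenvalues.
The diagonal entries in \eqref{eq:forms} also show that $Q_n^+$ agrees with $e^\delta x_n$ on a line, and that $Q_{m-1}^-\preceq e^{-\delta}x_m$.
For $w$ in that line, Step 1 gives
\[ \mu e^{\delta}x_n[w]\le e^{-\delta}x_m[w], \]
so $\mu\le e^{-2\delta}\lambda_1(x_n,x_m)$ by \eqref{eq:minmax}.
Likewise, $Q_{m-1}^-$ agrees with $-e^\delta x_m$ on a hyperplane, and $-e^{-\delta}x_n\preceq Q_n^+$.
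For all $w$ in that hyperplane, Step 1 gives
\[ -\mu e^{-\delta}x_n[w]\le-e^{\delta}x_m[w], \]
so $\mu\ge e^{2\delta}\lambda_2(x_n,x_m)$ by \eqref{eq:minmax}.
\end{proof}

\begin{corollary}[The main theorem of \cite{Rie24}]\label{cor:riestenberg}
Suppose that angles $0\le\epsilon<\epsilon_{aux}\le\pi$ and nonnegative numbers $S,\delta_1,\delta_2,\delta_3,\delta_4$ satisfy
\begin{gather}
\min\left\{\cos\left(\epsilon_{aux}+\sqrt{\tfrac{d}{2(d-1)}}\,\frac{\delta_4}{\sinh(S-\delta_4)}\right),\ \cos(2\epsilon_{aux}-\epsilon)\right\}>-\frac1{d-1},\tag{A1}\label{A1}\\
\max\left\{(1-d)\cos\epsilon_{aux}+d\sech^2\delta_1,\ (1-d)\cos(2\epsilon_{aux}-\epsilon)+d\sech^2\delta_3\right\}\le1,\tag{A2}\label{A2}\\
(1-d)\cos(\epsilon_{aux}-\epsilon)+d\sech^2\delta_2\le1,\tag{A3}\label{A3}\\
(e^{\delta_1}-1)e^{-S}\le\delta_2,\tag{A4}\label{A4}\\
\delta_4\ge\min\{2\delta_3,\ \delta_3+(e^{\delta_3}-1)e^{-S}\}\quad\text{and}\quad S>2\delta_4.\tag{A5}\label{A5}
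\end{gather}
Then every $\epsilon$-straight, $S$-spaced sequence in $\X$ is $d_\alpha$-undistorted with constants $(S-2\delta_4,2\delta_4)$.
\end{corollary}

\begin{proof}
Since $\epsilon\le2\epsilon_{aux}-\epsilon\le2\pi-\epsilon$, the second half of \eqref{A2} gives
\[ 0<d\sech^2\delta_3\le1+(d-1)\cos(2\epsilon_{aux}-\epsilon)\le1+(d-1)\cos\epsilon . \]
So \eqref{eq:delta} defines a number $\delta$, and $\delta\le\delta_3$.
By \eqref{A5} we have $\delta_3\le\delta_4$ and $S>2\delta_4\ge2\delta$.
Theorem \ref{thm:main} now gives $d_\alpha(x_n,x_m)\ge(m-n)(S-2\delta)\ge(m-n)(S-2\delta_4)$ for $m\ge n$.
\end{proof}

\begin{remark}
Assumptions \eqref{A1}, \eqref{A3}, \eqref{A4} and the first half of \eqref{A2} were not used.
\end{remark}

\begin{remark}
We have spelled out two conventions that are implicit in \cite{Rie24}.
First, angles lie in $[0,\pi]$ and distances are nonnegative.
Second, undistortion is measured forward along the sequence.
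The definition there is written with $|m-n|$, while the proof treats $m>n$, and this is the only possible reading when $d\ge3$.
Indeed, for $T>0$ the sequence $x_n=e^{2nT(E-I/d)}$ is $0$-straight and $T$-spaced, yet $d_\alpha(x_m,x_n)=0$ for all $m>n$.
\end{remark}

\section{The criterion by example}\label{sec:examples}

We first show that the condition $S>2\delta$ cannot be weakened, for any $d\ge2$ and any $\epsilon>0$ allowed in \eqref{eq:delta}.
Choose $\theta\in(0,\pi/2)$ with $\sin\theta=\tanh\delta$, so that $\cos\theta=\sech\delta$.
Let $R$ be the rotation by $\theta$ in the first two coordinates, and set
\[ a=c\,\Diag(e^{\delta},e^{-\delta},\dots,e^{-\delta})\,R,\qquad x_n=a^n.I, \]
where $c>0$ is chosen so that $\det a=1$.
Every step has $d_\alpha(x_n,x_{n+1})=2\delta$.
At $x_0=I$, the two projections in the proof of Lemma \ref{lem:vertex} are $P=R^\dagger ER$ and $P'=E$, so $r=\sin\theta=\tanh\delta$.
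By \eqref{eq:r} and equivariance, every $\zeta$-angle equals $\pi-\epsilon$.
The sequence is thus $\epsilon$-straight and $2\delta$-spaced.

The upper left $2\times2$ block $B$ of $a/c$ has determinant $1$ and trace $2\cosh\delta\cos\theta=2$.
It is therefore unipotent, and $\|B^n\|=O(n)$.
For $n\ge1$ the singular values of $(a/c)^n$ are $\|B^n\|$, $\|B^n\|^{-1}$ and $d-2$ copies of $e^{-n\delta}$.
Hence
\[ d_\alpha(x_0,x_n)\le2\log\|B^n\|=O(\log n), \]
and the sequence is not $d_\alpha$-undistorted.

\medskip

Finally, consider the genus two surface group in $\SL(3,\R)$ studied in \cite{Rie24}.
The computation there, on words of length $8$, reports $\epsilon\approx1.03$ and $S\approx3.08$.
These are numerical values without error bounds, and we have not recomputed them.
They give $2\delta\approx1.29$, so Theorem \ref{thm:main} yields the slope $S-2\delta\approx1.79$.
The parameters chosen in \cite{Rie24} yield $S-2\delta_4\approx0.26$.

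\begin{thebibliography}{KLP25}

\bibitem[BDL26]{BDL26}
S.~Bronstein, C.~Davalo, and Q.~Li, \emph{Anosov representations from cyclic Higgs bundles}, arXiv:2611.14302.

\bibitem[BG09]{BG09}
J.~Bochi and N.~Gourmelon, \emph{Some characterizations of domination}, Math. Z. \textbf{263} (2009), 221--231.

\bibitem[BPS19]{BPS19}
J.~Bochi, R.~Potrie, and A.~Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. \textbf{21} (2019), 3343--3414.

\bibitem[DK15]{DK15}
P.~Duarte and S.~Klein, \emph{The avalanche principle and other estimates on Grassmann manifolds}, arXiv:1507.02967.

\bibitem[GS01]{GS01}
M.~Goldstein and W.~Schlag, \emph{H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions}, Ann. of Math. (2) \textbf{154} (2001), 155--203.

\bibitem[HLS18]{HLS18}
R.~Han, M.~Lemm, and W.~Schlag, \emph{Effective multi-scale approach to the Schr\"odinger cocycle over a skew shift base}, arXiv:1803.02034.

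\bibitem[KLP17]{KLP17}
M.~Kapovich, B.~Leeb, and J.~Porti, \emph{Anosov subgroups: dynamical and geometric characterizations}, Eur. J. Math. \textbf{3} (2017), 808--898.

\bibitem[KLP25]{KLP25}
M.~Kapovich, B.~Leeb, and J.~Porti, \emph{Morse actions of discrete groups on symmetric spaces: local-to-global principle}, Geom. Topol. \textbf{29} (2025), 2343--2390.

\bibitem[Lew80]{Lew80}
J.~Lewowicz, \emph{Lyapunov functions and topological stability}, J. Differential Equations \textbf{38} (1980), 192--209.

\bibitem[OR19]{OR19}
E.~Oreg\'on-Reyes, \emph{The avalanche principle and negative curvature}, arXiv:1901.06574.

\bibitem[P\'en24]{Pen24}
A.~P\'eneau, \emph{Limit theorems for a strongly irreducible product of independent random matrices under optimal moment assumptions}, arXiv:2408.11474.

\bibitem[Rie24]{Rie24}
J.~M. Riestenberg, \emph{Certifying Anosov representations}, arXiv:2409.08015.

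\bibitem[Rie25]{Rie25}
J.~M. Riestenberg, \emph{A quantified local-to-global principle for Morse quasigeodesics}, Groups Geom. Dyn. \textbf{19} (2025), 37--107.

\bibitem[Sch12]{Sch13}
W.~Schlag, \emph{Regularity and convergence rates for the Lyapunov exponents of linear co-cycles}, arXiv:1211.0648.

\bibitem[Woj01]{Woj01}
M.~P. Wojtkowski, \emph{Monotonicity, $\mathcal J$-algebra of Potapov and Lyapunov exponents}, Smooth ergodic theory and its applications, Proc. Sympos. Pure Math., vol.~69, Amer. Math. Soc., 2001, pp.~499--521.

\end{thebibliography}

\end{document}
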